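\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\w}{\omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Untwisting Lax operator algebras of type $G_2$]
{Untwisting Lax operator algebras of type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Lax operator algebra of type $G_2$ is conjugated onto a
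Krichever--Novikov current algebra by an explicit $3\times3$ matrix
function. Short self-contained proofs are given of Sheinman's theorems
on the bracket, the almost graded structure and the central extensions
of these algebras.
\end{abstract}
\subjclass[2020]{17B65, 17B67, 14H60, 30F30}
\keywords{Lax operator algebra, Lie algebra $G_2$, gauge
transformation, local cocycle}
\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Lax operator algebras go back to Krichever's Lax operators on algebraic
curves \cite{Kr} and were defined in \cite{KS} for the classical Lie
algebras. They consist of meromorphic matrix functions on a Riemann
surface whose Laurent expansions at certain points are constrained by
Tyurin data. Sheinman \cite{ShG2} found the constraints for $\g=G_2$ and
obtained three theorems: the constrained functions form a Lie algebra,
this algebra is almost graded, and it has an essentially unique almost
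graded central extension. His proofs multiply out the Laurent
coefficients block by block.

The simplest treatment known to us is the later one of
\cite{ShGr,ShSurv}, based on Vinberg's observation that the constraints
come from a $\Z$-grading of $\g$. Closure under the bracket is then
evident, once the constraints have been matched with a grading by means
of the root system. The cocycle is still handled by Laurent series,
while the decomposition into homogeneous subspaces and the uniqueness of
the extension are quoted from \cite{SS,SchMulti}. The uniqueness proof
given there is long: it uses an action of the algebra of vector fields,
a recursion on the degree and an analysis of root vectors. This separate
theory was developed because Lax operator algebras, unlike the current
algebras of \cite{KN}, are not given as tensor products (see the
introduction to \cite{SchMulti}).

We show that for $G_2$ it can be dispensed with. One explicit
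$SL_3$-valued function conjugates the Lax operator algebra onto the
current algebra $\g\otimes\A$, where $\A$ is the ring of functions on
the punctured surface. We use no roots, no gradings of $\g$ and no
vector fields, and never multiply Laurent coefficients of two Lax
operators. Nothing is quoted from the theory of Lax operator algebras
except definitions. Theorems \ref{T:Lie}, \ref{T:grad} and
\ref{T:central} correspond to the theorems of \cite{ShG2} with the same
numbers.

In Section~\ref{S:G2} we describe the action of $SL_3$ on the matrix
model of $G_2$.

In Section~\ref{S:Lax} we prove closure under the bracket and construct
the conjugating function (Theorem~\ref{T:Lie}).

In Section~\ref{S:grad} we construct the almost graded structure, with no
genericity assumption (Theorem~\ref{T:grad}). Its homogeneous subspaces
are those of \cite{ShG2} whenever the sum of the latter is direct.

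In Section~\ref{S:central} we construct the central extension and prove
that it is nontrivial and unique (Theorem~\ref{T:central}).

Theorem~4.1 of \cite{ShG2} is not true literally as stated: the sum there
need not be direct, and the constant $g$ in the estimate for the bracket
must sometimes be enlarged. Section~\ref{S:remarks} gives examples.
Appendix~\ref{S:generic}, on which no other proof depends, treats generic
data.

Several ingredients are borrowed. The removal of the poles at a Tyurin
point by a \emph{local} conjugation comes from \cite{Kr} (see
\cite{ShDiv} for semisimple groups), and our local matrix $T$ is the
one-parameter subgroup behind the grading of \cite{ShGr}. So for closure
alone our gain over \cite{ShGr} is only that the root system is avoided;
the main gain is in the other two theorems. We have not found the
\emph{global} conjugation in the literature, although its existence is
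suggested by Harder's results on principal bundles over affine curves
\cite{Ha}, which we do not use. Lemma~\ref{L:Kassel} is due to Kassel
\cite{Ka} and is reproved here. It was applied to local cocycles on
current algebras by Schlichenmaier \cite{SchLoc}.

\section{The $7$-dimensional model of $G_2$}\label{S:G2}

We use the classical realization of $\g=G_2$ (cf.\ \cite[\S19.3]{Hu}),
normalized as in \cite{ShG2}. This simple Lie algebra of dimension $14$
consists of the matrices
\[
 \langle x,y,A\rangle=
 \begin{pmatrix}
  0&-\sqrt2\,y^t&-\sqrt2\,x^t\\
  \sqrt2\,x&A&[y]\\
  \sqrt2\,y&[x]&-A^t
 \end{pmatrix},\qquad x,y\in\C^3,\quad A\in\mathfrak{sl}_3 .
\]
Here $[x]$ is the skew-symmetric matrix defined by
$u^t[x]v=\det(x,u,v)$.

For $F\in SL_3$ put $F^{-t}=(F^t)^{-1}$ and
$\widehat F=\diag(1,F,F^{-t})$. The definition of $[x]$ gives
$F^t[Fx]F=[x]$, and therefore
\begin{equation}\label{E:action}
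 \widehat F\,\langle x,y,A\rangle\,\widehat F^{-1}
 =\langle Fx,\;F^{-t}y,\;FAF^{-1}\rangle .
\end{equation}
We shall apply this formula both to constant and to meromorphic $F$.

\section{Lax operator algebras of type $G_2$ as current algebras}
\label{S:Lax}

Let $\Sigma$ be a compact Riemann surface of genus $g$ with distinct
marked points $P_1,\dots,P_N$, $Q_1,\dots,Q_M$, $\ga_1,\dots,\ga_K$,
where $N,M\ge1$ and $K\ge0$. Let $\A$ and $\Omega$ be the spaces of
meromorphic functions and $1$-forms, respectively, with poles at the
$P$- and $Q$-points only. By \emph{interpolation} we mean the following
consequence of the Riemann--Roch theorem. Given a point $Z$ and finitely
many other points, there is a meromorphic function (or $1$-form) with
prescribed Laurent expansions, up to any finite order, at these other
points, and with no further poles except at $Z$.

Each $\ga$-point carries two nonzero vectors $\al_1,\al_2\in\C^3$ with
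$\al_1^t\al_2=0$. Let $z$ be a local coordinate vanishing at this point.
We call a $\g$-valued germ $L=\sum_{n\ge-2}L_nz^n$ \emph{admissible} if
it satisfies the constraints of \cite{ShG2}:
\begin{align}
 L_{-2}&=\langle0,0,\mu\al_1\al_2^t\rangle,\label{E:c-2}\\
 L_{-1}&=\langle\be_{01}\al_1,\ \be_{02}\al_2,\
        \al_1\be_2^t-\be_1\al_2^t\rangle,
        \qquad \al_1^t\be_2=\al_2^t\be_1=0,\label{E:c-1}\\
 L_0&=\langle x_0,y_0,A_0\rangle,\qquad
        \begin{aligned}[t]
        &\al_2^tx_0=\al_1^ty_0=0,\\
        &A_0\al_1=\varkappa_1\al_1,\quad
        -A_0^t\al_2=\varkappa_2\al_2,
        \end{aligned}\label{E:c0}\\
 L_1&=\langle x',y',A'\rangle,\qquad \al_2^tA'\al_1=0,\label{E:c1}
\end{align}
for some $\mu,\be_{01},\be_{02},\varkappa_1,\varkappa_2\in\C$ and
$\be_1,\be_2\in\C^3$. Denote by $\La$ the space of meromorphic
$\g$-valued functions on $\Sigma$ which are holomorphic outside the
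marked points and admissible at every $\ga$-point.

\begin{theorem}\label{T:Lie}\leavevmode
\begin{itemize}
\item[$1^\circ$] $\La$ is a Lie algebra under the pointwise commutator.
\item[$2^\circ$] There is a meromorphic $SL_3$-valued function $\Psi$,
holomorphic outside $Q_1$ and the $\ga$-points, such that
$\La=\widehat\Psi\,(\g\otimes\A)\,\widehat\Psi^{-1}$.
\end{itemize}
\end{theorem}

Fix a $\ga$-point. Complete $\al_1$ to a basis $\al_1,c_2$ of the plane
$\al_2^tx=0$, choose $c_3$ with $\al_2^tc_3=1$, and rescale $c_2$ so
that the matrix $C=(\al_1,c_2,c_3)$ has determinant $1$. Then
$Ce_1=\al_1$ and $C^{-t}e_3=\al_2$, where $e_1,e_2,e_3$ is the standard
basis. Put
\[
 T=C\diag(z^{-1},1,z).
\]

\begin{lemma}\label{L:local}
A $\g$-valued germ $L$ is admissible if and only if
$\widehat T^{-1}L\widehat T$ is holomorphic.
\end{lemma}

\begin{proof}
By \eqref{E:action}, conjugation by $\widehat C$ turns the constraints
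for $(e_1,e_3)$ into those for $(\al_1,\al_2)$. So we may assume that
$C=1$, $\al_1=e_1$, $\al_2=e_3$. Write $L=\langle x(z),y(z),A(z)\rangle$.

The constraints on $x$ say that $x$ has at most a simple pole, with
residue in $\C e_1$, and that its third component vanishes at $z=0$. The
same holds for $y$ with the indices $1$ and $3$ exchanged. For $A$ they
say that the coefficient of $z^{-2}$ is concentrated in the entry
$(1,3)$, the coefficient of $z^{-1}$ is strictly upper triangular, the
constant term is upper triangular, and the coefficient of $z$ vanishes in
the entry $(3,1)$. Thus admissibility is equivalent to
\begin{equation}\label{E:orders}
 \ord x_i\ge i-2,\qquad \ord y_i\ge2-i,\qquad \ord A_{ij}\ge i-j
 \qquad(1\le i,j\le3).
\end{equation}
These inequalities say exactly that $T^{-1}x$, $T^ty$ and $T^{-1}AT$ are
holomorphic. It remains to apply \eqref{E:action} with $F=T^{-1}$.
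\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Lie}]
$1^\circ$. Conjugation preserves commutators, and the commutator of two
holomorphic germs is holomorphic. So $1^\circ$ follows from
Lemma~\ref{L:local}.

$2^\circ$. Let $C_s,T_s$ be the matrices attached to $\ga_s$. By
interpolation, choose functions $u,v$ with no poles outside $Q_1$ and
$\ga_s$, such that $u=z^{-1}+O(1)$ and $v=z+O(z^2)$ at $\ga_s$, and both
are $O(z^2)$ at the other $\ga$-points. Put
\[
 \Psi_s=C_s\begin{pmatrix}1&0&u\\0&1&0\\-v&0&1-uv\end{pmatrix}C_s^{-1},
 \qquad \Psi=\Psi_1\cdots\Psi_K .
\]
All these matrices have determinant $1$. At $\ga_s$ the matrix
\[
 T_s^{-1}\Psi_s=
 \begin{pmatrix}z&0&zu\\0&1&0\\-v/z&0&(1-uv)/z\end{pmatrix}C_s^{-1}
\]
is holomorphic, the other factors of $\Psi$ are $1+O(z^2)$, and
$T_s^{\pm1}$ have simple poles. Hence each of the three factors in
\begin{equation}\label{E:U}
 U_s:=T_s^{-1}\Psi=\bigl(T_s^{-1}\Psi_1\cdots\Psi_{s-1}T_s\bigr)
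 \bigl(T_s^{-1}\Psi_s\bigr)\bigl(\Psi_{s+1}\cdots\Psi_K\bigr)
\end{equation}
is holomorphic at $\ga_s$. Since $\det U_s=1$, so is $U_s^{-1}$. By
Lemma~\ref{L:local}, $L$ is admissible at $\ga_s$ if and only if
$\widehat\Psi^{-1}L\widehat\Psi$ is holomorphic there. At unmarked points
$\Psi^{\pm1}$ are holomorphic, and $2^\circ$ follows.
\end{proof}

\section{Almost graded structure}\label{S:grad}

Put $P=\sum P_i$ and $\Gamma=\sum\ga_s$. As in \cite{ShG2}, fix integral
divisors
\[
 E_m=\sum_{j=1}^M(a_jm+b_{m,j})\,Q_j,\qquad E_m\le E_{m+1}\qquad(m\in\Z),
\]
where $a_j,b_{m,j}\in\Q$, $a_j>0$, the $b_{m,j}$ are bounded,
$\sum_ja_j=N$ and $\sum_jb_{m,j}=N+g-1$. Thus $\deg E_m=(m+1)N+g-1$. Let
\[
 \La(p,q)=\{L\in\La\mid (L)\ge pP-E_q-2\Gamma\},\qquad \La_m=\La(m,m).
\]
Every element of $\La$ lies in some $\La(p,q)$, and the $\La_m$ are the
homogeneous subspaces of \cite{ShG2}. Call the data \emph{regular} if
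$\La_m\cap\La_{m+1}=0$, that is $\La(m+1,m)=0$, for all $m$. This is
clearly necessary for the sum of the $\La_m$ to be direct.

Let $S_0\ge0$ be the least integer such that $E_k+E_l\le E_{k+l+S_0}$ for
all $k,l$. It exists because the $b_{m,j}$ are bounded. For $M=1$ we have
$S_0=\lceil(N+g-1)/N\rceil$, which equals $g$ if $N=1$ and is at most $g$
if $g\ge1$.

\begin{theorem}\label{T:grad}
For arbitrary data there are subspaces $V_m\subset\La$ and an integer $S$
such that
\begin{itemize}
\item[$1^\circ$] $\dim V_m=N\dim\g$;
\item[$2^\circ$] $\La=\bigoplus_{m\in\Z}V_m$;
\item[$3^\circ$] $[V_k,V_l]\subseteq\bigoplus_{m=k+l}^{k+l+S}V_m$.
\end{itemize}
For regular data this holds with $V_m=\La_m$ and $S=S_0$.
\end{theorem}

\begin{proof}
Fix local coordinates at the $P$-points. Let $\pi_p:\La(p,q)\to\g^N$ send
$L$ to its Laurent coefficients of order $p$ at these points. Its kernel
is $\La(p+1,q)$. We first find an integer $r\ge0$ such that
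\begin{equation}\label{E:r}
 \La(p,q)=0\ \text{ for } p>q+r,\qquad
 \pi_p\La(p,p+r)=\g^N\ \text{ for all } p .
\end{equation}

For arbitrary data $r=g+2K$ will do. Indeed, $\deg(E_q-pP+2\Gamma)<0$ for
$p>q+r$. The divisor $E_{p+r}-(p+1)P-2\Gamma$ has degree at least $2g-1$,
so every value of $\pi_p$ is attained by a function with
$(L)\ge pP-E_{p+r}+2\Gamma$. Such a function is admissible by
\eqref{E:orders}.

For regular data we take $r=0$. The first condition holds by definition,
so $\pi_p$ is injective on $\La_p$. The lower bounds \eqref{E:orders} for
the $14$ coordinates of $L$ add up to zero. Hence admissibility amounts
to $28$ linear conditions on germs with at most a double pole. By the
Riemann--Roch inequality, $\dim\La_p\ge14(N+2K)-28K=14N$, so
$\pi_p:\La_p\to\g^N$ is bijective.

Now fix $p$. The images $\pi_p\La(p,q)$, $q\in\Z$, form an increasing
flag in $\g^N$. Choose a basis adapted to this flag, lift each basis
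vector to $\La(p,q)$ with the least possible $q$, and let $V_p$ be the
span of the lifts. For regular data $V_p=\La_p$. In all cases $\pi_p$
maps $V_p$ bijectively onto $\g^N$. This gives $1^\circ$, and shows that
the sum of the $V_p$ is direct: apply $\pi_p$ to a linear relation, with
$p$ the least index occurring in it.

By construction $\La(p,q)\subseteq V_p+\La(p+1,q)$ for every $q$.
Iterating and using \eqref{E:r}, we get
\begin{equation}\label{E:sandwich}
 V_p\subseteq\La(p,p+r),\qquad
 \La(p,q)\subseteq\bigoplus_{m=p}^{q+r}V_m .
\end{equation}
This proves $2^\circ$. Finally,
$[V_k,V_l]\subseteq\La(k+l,\,k+l+2r+S_0)$ by Theorem~\ref{T:Lie}, which
gives $3^\circ$ with $S=S_0+3r$.
\end{proof}

\section{Central extensions}\label{S:central}

A $2$-cocycle $c$ on $\La$ is \emph{local} if $c(V_k,V_l)=0$ whenever
$|k+l|$ exceeds some constant. The almost graded central extensions are
those defined by local cocycles.

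Following \cite{ShG2}, let $\w$ be a meromorphic $\g$-valued $1$-form,
holomorphic outside the marked points, with the following expansion
$\w=\sum_{n\ge-1}\w_nz^n\,dz$ at each $\ga$-point. The coefficients
$\w_0,\w_1$ satisfy \eqref{E:c0}, \eqref{E:c1}, and $\w_{-1}$ has the
form \eqref{E:c-1}, but with $\al_1^t\be_2=\al_2^t\be_1=1$. Such forms
exist by interpolation.

\begin{theorem}\label{T:central}\leavevmode
\begin{itemize}
\item[$1^\circ$] For $L,L'\in\La$ the form $\rho=\tr(L\,dL'-\w[L,L'])$
has no poles outside the $P$- and $Q$-points.
\item[$2^\circ$] $\eta(L,L')=\sum_{i=1}^N\res_{P_i}\rho$ is a local
cocycle.
\item[$3^\circ$] $\eta$ is not a coboundary, and every local cocycle is
cohomologous to a multiple of $\eta$. Thus $\La$ has exactly one
nontrivial almost graded central extension, up to equivalence and a
rescaling of the center.
\end{itemize}
\end{theorem}

Assertion $3^\circ$ rests on two lemmas in which the Tyurin data play no
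part. We recall that the regular $1$-forms on a smooth affine curve are
the K\"ahler differentials of its coordinate ring. In particular $\Omega$
is spanned by the forms $f\,dh$ ($f,h\in\A$), bilinear in $f$ and $h$ and
subject only to the Leibniz rule.

\begin{lemma}[Kassel]\label{L:Kassel}
Every $2$-cocycle on $\g\otimes\A$ is cohomologous to
$(X,X')\mapsto\ell(\tr X\,dX')$ for some linear functional $\ell$ on
$\Omega$ vanishing on $d\A$.
\end{lemma}

\begin{proof}
The algebra $\g=\g\otimes1$ acts by commutators on the central extension
defined by the cocycle. For each $f$ in a basis of $\A$, the preimage of
$\g f$ is a finite-dimensional $\g$-module, and it splits by Weyl's
theorem. So the extension has a $\g$-equivariant linear section, and we
may assume that the cocycle $c$ is $\g$-invariant. As $\g$ is simple,
$c(\xi f,\xi'h)=\tr(\xi\xi')\,\psi(f,h)$ for $\xi,\xi'\in\g$, with a
skew-symmetric bilinear form $\psi$ on $\A$. The function
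$\tr([\xi,\xi']\xi'')$ is nonzero and cyclically symmetric, so the
cocycle identity reads
\[
 \psi(f,hk)=\psi(fh,k)+\psi(fk,h).
\]
This is the Leibniz rule. Hence $\psi(f,h)=\ell(f\,dh)$ for a functional
$\ell$ on $\Omega$, and $\ell(dh)=\psi(1,h)=-\ell(h\,d1)=0$.
\end{proof}

\begin{lemma}\label{L:res}
Let $\ell$ be a linear functional on $\Omega$ vanishing on $d\A$, and let
$n\ge1$. Suppose that $\ell(f\,dh)=0$ for all $f,h\in\A$ such that
$\ord f\ge n$ and $\ord h\ge0$ either at all $P$-points or at all
$Q$-points. Then $\ell$ is a multiple of $\sum_i\res_{P_i}$.
\end{lemma}

\begin{proof}
On the affine curve $\Sigma\setminus\{Q_1,\dots,Q_M\}$, the forms $f\,dh$
of the first kind span all regular forms vanishing to order $n$ at the
$P$-points. So $\ell$ annihilates these forms. Suppose that
$\phi\in\Omega$ has zero residue at every $P_i$. Interpolating its local
primitives, we find $h\in\A$ such that $\phi-dh$ vanishes to order $n$ at
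the $P$-points. Hence $\ell(\phi)=0$. By symmetry, $\ell$ also
annihilates the forms with zero residue at every $Q_j$.

Now suppose only that $\sum_i\res_{P_i}\phi=0$. There is a differential
of the third kind $\phi'$ with the same residues at the $P_i$ and with no
other poles. Then $\ell(\phi')=0$ and $\ell(\phi-\phi')=0$, so
$\ell(\phi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:central}]
$1^\circ$. Write $L=\widehat\Psi X\widehat\Psi^{-1}$ and
$L'=\widehat\Psi X'\widehat\Psi^{-1}$ with $X,X'\in\g\otimes\A$. Since
$\rho=\tr L(dL'+[\w,L'])$, the transformation rule for a connection gives
\begin{equation}\label{E:rho}
 \rho=\tr(X\,dX'-\theta[X,X']),\qquad
 \theta=\widehat\Psi^{-1}\w\widehat\Psi+\widehat\Psi^{-1}d\widehat\Psi .
\end{equation}
It suffices to show that $\theta$ is holomorphic at a $\ga$-point. By
\eqref{E:U} we may replace $\Psi$ by $T$ here, and we may assume $C=1$ as
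before. The condition on $\w_{-1}$ then says that its $\mathfrak{sl}_3$
component is upper triangular with diagonal $(1,0,-1)$. On the other
hand,
\[
 d\widehat T\,\widehat T^{-1}
 =-\langle0,0,\diag(1,0,-1)\rangle\,dz/z .
\]
So $(\w+d\widehat T\,\widehat T^{-1})/dz$ is admissible, and
$\widehat T^{-1}\w\widehat T+\widehat T^{-1}d\widehat T$ is holomorphic
by Lemma~\ref{L:local}.

$2^\circ$. By \eqref{E:rho}, $\eta$ differs by a coboundary from
$\eta_0(X,X')=\sum_i\res_{P_i}\tr X\,dX'$. The latter is a cocycle,
because both $\tr(X\,dX'+X'dX)$ and the cyclic sum of $\tr([X,X']\,dX'')$
are exact. For $L\in\La(k,k+r)$ and $L'\in\La(l,l+r)$ we have
\[
 \ord_{P_i}\rho\ge k+l-\nu,\qquad \ord_{Q_j}\rho\ge-a_j(k+l)-\nu,
\]
with a constant $\nu$ independent of $k,l$. So $\rho$ is holomorphic at
the $P$-points for $k+l\gg0$, and at the $Q$-points for $k+l\ll0$. In the
first case $\eta(L,L')=0$ trivially, and in the second by $1^\circ$ and
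the residue theorem.

$3^\circ$. Identify $\La$ with $\g\otimes\A$ by means of $\Psi$, and fix
$\xi\in\g$ with $\tr\xi^2=1$. The elements $\xi f$ and $\xi h$ commute,
so every coboundary vanishes on this pair. In particular
$\eta(\xi f,\xi h)=\sum_i\res_{P_i}f\,dh$. This is not identically zero,
since the forms $f\,dh$ span $\Omega$, which contains a differential with
simple poles exactly at $P_1$ and $Q_1$. Hence $\eta$ is not a
coboundary.

Let $c$ be a local cocycle, and let $\ell$ be given by
Lemma~\ref{L:Kassel}. Then $\ell(f\,dh)=c(\xi f,\xi h)$. Conjugation by
$\widehat\Psi$ preserves orders at the $P$-points and changes orders at
the $Q$-points by a bounded amount. Therefore \eqref{E:sandwich} gives
the following. If $\ord f\ge n$ and $\ord h\ge0$ at all $P$-points, the
homogeneous components of $\xi f$ and $\xi h$ have degrees at least $n$
and $0$, respectively. If the same holds at all $Q$-points, their degrees
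are at most $\nu'-n/\max_ja_j$ and $\nu'$, with a constant $\nu'$
independent of $f,h,n$. For large $n$, locality gives
$c(\xi f,\xi h)=0$ in both cases. By Lemma~\ref{L:res}, $c$ is
cohomologous to a multiple of $\eta_0$, and hence of $\eta$.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

1) The assumption $\al_1,\al_2\ne0$ is tacit in \cite{ShG2}. If both
vectors vanish, admissible means holomorphic and the point can be
discarded. If only one vanishes, closure fails. For instance, with
$\al_1=e_1$ and $\al_2=0$ the constants $\langle e_2,0,0\rangle$ and
$\langle e_3,0,0\rangle$ are admissible, but their commutator has
$y_0=-2e_1$ and violates \eqref{E:c0}.

2) Theorem~4.1 of \cite{ShG2} asserts that $\La=\bigoplus\La_m$ without
assuming regularity. This fails for $K=1$, in every position of the
points. Indeed, the divisor $D=E_m-(m+1)P+2\ga_1$ has degree $g+1$, so
there is $f\ne0$ with $(f)+D\ge0$. By \eqref{E:orders},
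$f\langle0,0,\al_1\al_2^t\rangle\in\La_m\cap\La_{m+1}$. It also fails for
$K=0$, $M=1$, $g\ge1$, when the constants lie in $\La_{-1}\cap\La_0$.

3) The same theorem has $g$ in place of $S_0$. For $g=K=0$,
$P_{1,2}=\pm1$, $M=1$, $Q_1=\infty$, the data are regular and
$\La_m=(z^2-1)^m(\g+\g z)$, but $[\La_0,\La_0]$ contains
$\g z^2\not\subset\La_0$. The survey \cite{ShSurv} already states the
estimate with an unspecified constant.

4) By Theorem~\ref{T:Lie}, the abstract Lie algebra $\La$ does not depend
on the Tyurin data. Under the isomorphism with $\g\otimes\A$ the data
survive only in the homogeneous subspaces, through the pole of $\Psi$ at
$Q_1$.

\appendix
\section{Generic data}\label{S:generic}

The dimension formula of \cite{ShG2} is derived there for points in
general position, by counting the constraints as if they were
independent. Here we justify this. We fix $\Sigma$ and the numbers
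$a_j,b_{m,j}$. The marked points and the vectors $\al_1,\al_2$ then range
over an irreducible variety, and \emph{generic} means outside a countable
union of its proper subvarieties.

\begin{proposition}
For $K\ne1$ and generic data, $\dim\La_m=N\dim\g$ for all $m$. Moreover
$\La_m\cap\La_{m+1}=0$ whenever the divisor $E_m-(m+1)P$ has a negative
coefficient. This covers all but finitely many $m$, and all $m$ if $g=0$.
\end{proposition}

\begin{proof}
Let $D$ be either $E_m-mP$, or a divisor $E_m-(m+1)P$ with a negative
coefficient. We must show that the space of $L\in\La$ with
$(L)+D+2\Gamma\ge0$ has dimension $14(\deg D+1-g)$. The count in
Section~\ref{S:grad} shows that the dimension is never smaller. By
Lemma~\ref{L:local} this is the space of sections of a vector bundle
depending algebraically on the data. By semicontinuity it suffices to
find one set of data for which equality holds.

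First, $D$ is nonspecial for generic $P$- and $Q$-points. To see this,
write $D=D_+-D_-$ with $D_\pm\ge0$ of disjoint supports. The $1$-forms
with poles bounded by $D_-$ form a space of dimension $g$ if $D_-=0$, and
$g-1+\deg D_-$ otherwise. In both cases this is at most $\deg D_+$.
Imposing a zero of order $n$ at a generic point lowers the dimension of a
space of forms by $n$, or to zero, since its Wronskian does not vanish
identically. So no nonzero form in our space vanishes on $D_+$.

Next, split the $\ga$-points into pairs and at most one triple. For
$(\al_1,\al_2)$ take $(e_1,e_3),(e_3,e_1)$ on each pair, and
$(e_1,e_3),(e_3,e_2),(e_2,e_1)$ on the triple. By \eqref{E:orders}, the
constraints for $(e_i,e_j)$ are
\[
 \ord x_k\ge t_k,\qquad\ord y_k\ge-t_k,\qquad\ord A_{kl}\ge t_k-t_l,
 \qquad\text{where } t=e_j-e_i .
\]
The vectors $t$ add up to zero. So our space is a direct sum of $14$
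spaces of the form $H^0(\Sigma,D+\sum n_s\ga_s)$ with $\sum n_s=0$. When
the $\ga_s$ coincide, each of these divisors equals $D$. Hence they are
all nonspecial when the $\ga_s$ are distinct but close to one another,
and the required equality holds.
\end{proof}

\end{document}
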